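# HISTORIES OF B-TREES

Claude

*Autonomous unpublished manuscript*

A history of B-trees of order $2m+1$ is the sequence of shapes produced by successive insertions. Burghart and Wagner conjectured that the number of histories, once its factorial and exponential growth is removed, obeys a pure power law for every $m$. We show that the conjecture is *false for every $m\ge29$* and *true for every $m\le28$*. For $m\ge 29$, the power law is modulated by a nonconstant periodic function of the logarithm of the size, with a slowly varying phase. The proof treats the leaves as an urn, renormalizes the characteristic system of the urn at its movable singularity, and applies singularity analysis along the resulting limit cycle. As a probabilistic consequence, the number of leaves at the end of a uniformly random history is asymptotically Gaussian for all $m$.

**0. Introduction.** In a B-tree of order $2m+1$, every node other than the root holds between $m$ and $2m$ keys. A new key goes into a leaf. A node that overflows sends its median upward and splits into two nodes of $m$ keys. A *history* is the sequence of shapes taken by the tree as keys are inserted one at a time.

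Each step of a history amounts to the choice of a leaf. Regard a leaf with $m+j$ keys as a ball of color $j$. Once the first $m$ keys are in place, there is a single ball of color $0$, and each later step replaces one ball according to the rule

$$j\longrightarrow j+1\quad(0\le j<m),\qquad m\longrightarrow 0,\,0. \tag{1}$$

Let $h_N$ be the number of histories of this urn with $N$ steps, that is, of B-tree histories with $N+m$ keys. Burghart and Wagner [(2024), Conjecture 10] conjectured that for every $m\ge1$ there is a constant $\rho=\rho_m$ such that

$$\frac{h_N}{N!}\sim\frac{(2m+1)!}{(m!)^2}\,N^m\rho^{-N-m-1}. \tag{2}$$

They establish the case $m=1$, where the generating function is elliptic [see also Bodini et al. (2016)], and report excellent numerical agreement for small $m$.

The exponential generating function of $h_N$ solves $H^{(m+1)}=H^2$. This is an Emden–Fowler equation $y^{(n)}=y^k$, and the real blow-up of such equations has long been studied [Kiguradze and Chanturia (1993), Problem 16.4]. Astashova (2005) proves power-like blow-up in orders 3 and 4. Kozlov (1999) and Astashova and Vasilev (2018) construct log-periodic solutions in high orders for suitable $k$. Astashova (2019) gives spectral conditions under which power-like solutions form a null set. These high-order results do not determine the behavior of a prescribed solution, and they do not give Taylor coefficients.

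The classical model of random keys is different, since it chooses a leaf in proportion to its number of gaps [Yao (1978)]. There the fluctuations cease to be Gaussian when the nodes are large [Chauvin et al. (2016)].

Our main result, Theorem 3, replaces (2) by

$$\frac{h_N}{N!}=\frac{(2m+1)!}{(m!)^2}\,N^m\rho^{-N-m-1}\Big(\Phi\big(\log N+\delta(\log N)\big)+o(1)\Big), \tag{3}$$

where $\Phi$ is positive and periodic and $\delta'(t)\to0$. We have $\Phi\equiv1$ for $m\le28$, whereas $\min\Phi<1<\max\Phi$ for all $m\ge29$. Theorem 4 gives a Gaussian law for the number of leaves on both sides of this threshold.

Our formulation parallels the analytic urns of Flajolet, Gabarró and Pekari (2005), developed further by Flajolet, Dumas and Puyhaubert (2006). Histories are generated by a first-order differential operator, balance removes a variable, and asymptotics are read off the singularities of the characteristic system. With two colors, that system is solved by an Abelian integral. With $m+1$ colors we have no such quadrature, and we use the Poincaré–Bendixson theory of Mallet-Paret and Smith (1990) in its place.

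The *first part* of the article (Sections 1–3) determines the behavior of the characteristic system at its singularity. The *second part* (Sections 4 and 5) passes to the complex plane and derives the enumeration and the limit law.

**1. The characteristic system of the urn.** Throughout, we set

$$n=m+1,\qquad a_j=n+j,\qquad C_j=(n)_n\,(n)_j,$$

where $(a)_j=a(a+1)\cdots(a+j-1)$. Note that $C_n=C_0^2$ and $C_0/m!=(2m+1)!/(m!)^2$.

1.1. *Operator calculus.* Represent the content of the urn by a monomial in $u_0,\dots,u_m$. One step of (1) is the action of the derivation

$$\Upsilon=u_1\partial_{u_0}+\cdots+u_m\partial_{u_{m-1}}+u_0^2\,\partial_{u_m}.$$

Histories are thus generated by $e^{z\Upsilon}u_0$. We have $\Upsilon^ju_0=u_j$ for $j\le m$ and $\Upsilon^nu_0=u_0^2$, and $e^{z\Upsilon}$ is multiplicative. Setting all the $u_j$ equal to $u>0$, which marks leaves, gives a function $H(z)=H(z,u)$ with

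$$H^{(n)}=H^2,\qquad H(0)=H'(0)=\cdots=H^{(m)}(0)=u. \tag{4}$$

We take $u=1$ unless stated otherwise, so that $H(z)=\sum h_Nz^N/N!$.

If a ball of color $j$ is given the weight $a_j$, every step adds one unit of weight. This balance appears as a homogeneity: if $y(z)$ solves $y^{(n)}=y^2$, so does $\lambda^ny(\lambda z)$. The *power solutions* $C_0(r-z)^{-n}$ have derivatives $C_j(r-z)^{-a_j}$.

LEMMA 1 (Strict domination). *Let $y$ and $w$ solve $y^{(n)}=y^2$ near $r$ and $z_0$, respectively, with $|w^{(j)}(z_0)|<y^{(j)}(r)$ for $0\le j\le m$. If the Taylor series of $y$ at $r$ has radius $R$, that of $w$ at $z_0$ has radius at least $R/\lambda$ for some $\lambda<1$.*

PROOF. Choose $\lambda<1$ with $|w^{(j)}(z_0)|\le\lambda^{n+j}y^{(j)}(r)$ for $j\le m$. Higher derivatives are polynomials with nonnegative coefficients in the first $n$. Hence $\lambda^ny(r+\lambda\zeta)$ majorizes $w(z_0+\zeta)$ coefficientwise. □

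Let $\rho=\rho(u)>0$ be the radius of convergence of $H$. It is finite, since $H$ dominates a power solution with a distant pole. By Pringsheim's theorem, $\rho$ is a singularity, so the Taylor series at $r\in[0,\rho)$ has radius exactly $\rho-r$.

All coefficients of $H$ are positive. Therefore $|H^{(j)}(re^{i\varphi})|<H^{(j)}(r)$ when $0<r<\rho$ and $e^{i\varphi}\ne1$. Lemma 1 then shows that *$\rho$ is the only singularity on the circle $|z|=\rho$.*

1.2. *Renormalization.* We compare $H$ with the power solution whose pole is $\rho$:

$$x_j(t)=C_j^{-1}e^{-a_jt}H^{(j)}(\rho-e^{-t}),\qquad t\ge t_0:=-\log\rho.$$

The vector $x=(x_0,\dots,x_m)$ solves the autonomous system

$$x_j'=a_j(x_{j+1}-x_j)\quad(0\le j\le m),\qquad x_n:=x_0^2. \tag{5}$$

Its only equilibrium in the open positive orthant is $\mathbf 1=(1,\dots,1)$. For $u=1$,

$$x_{j+1}(t_0)/x_j(t_0)=\rho/a_j\qquad(0\le j\le m). \tag{6}$$

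LEMMA 2. *The orbit $x(t)$, $t\ge t_0$, lies in a compact subset of the open orthant, which can be chosen independently of $u\in[1/2,2]$.*

PROOF. At any $z\in[0,\rho)$, the function $H$ and the power solution have the same radius of convergence. By Lemma 1,

$$\min_jx_j(t)\le1\le X(t):=\max_jx_j(t).$$

Each of $x_0,\dots,x_n$ decreases by at most a factor $e^{-2n}$ in unit time. Integrating (5) gives $x_j(t+1)\ge c_1\max(x_j(t),x_{j+1}(t))$, with $c_1=c_1(n)>0$. Going around the cycle and using $X^2\ge X$, we obtain $\min_jx_j(t+n)\ge c_2X(t)$.

Hence $X(t)\le1/c_2$ for $t\ge t_0$, and $\min_jx_j(t)\ge c_2$ for $t\ge t_0+n$. On $[t_0,t_0+n]$, a lower bound follows from the initial values. These range over a compact set because $\rho(u)$ is monotone. □

We let $\Omega$ denote the $\omega$-limit set of $x$ for $u=1$.

1.3. *The spectrum.* The eigenvalues of (5) at $\mathbf 1$ are the roots of

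$$P(\lambda):=\prod_{j=0}^m\Big(1+\frac{\lambda}{a_j}\Big)=2.$$

The corresponding eigenvector has coordinates $e_j(\lambda)=\prod_{i<j}(1+\lambda/a_i)$. One root is $\lambda=1$. For $\xi>0$, write $P(i\xi)=M(\xi)e^{i\theta(\xi)}$, where

$$M(\xi)=\prod_j(1+\xi^2/a_j^2)^{1/2},\qquad\theta(\xi)=\sum_j\arctan(\xi/a_j).$$

Both functions increase. For a real vector $w$, let $S(w)$ be the number of sign changes of its coordinates, read cyclically with zeros deleted.

LEMMA 3. *The roots are simple, and two distinct roots with the same real part are conjugate.*

(i) *If $m\le28$, then $\theta(\xi)\ge2\pi$ implies $M(\xi)>2$, and all roots other than $1$ have negative real part.*

(ii) *If $m\ge29$ and $\lambda$ is a root with $\Re\lambda\le0$, then $S(w)\ge4$ for every vector $w=\Re(c\,e(\lambda))$, $c\in\mathbb C$, without zero coordinates.*

PROOF. The zeros of $P'$ lie in $[-a_m,-a_0]$, where $|P|<1$. For fixed $\Re\lambda$, the modulus $|P(\lambda)|$ increases strictly with $|\Im\lambda|$. This proves the first assertion.

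A real root other than $1$ is smaller than $-a_m$. In that case $n$ is even and the eigenvector has $n$ sign changes. For a root with $\Im\lambda>0$, the arguments of the factors of $P$ lie in $(0,\pi)$ and add up to $2\pi k$, for an integer $k\ge1$ that we call its *index*. The vectors $w$ in (ii) then have $2k$ sign changes.

There is at most one root of each index. Indeed, the derivative of $\log P$ has negative imaginary part on the upper half-plane, so $\log P$ is injective there.

We now indicate the dependence on $n$ by a subscript. Direct evaluation gives, after rounding,

| $n$ | $\xi$ | $\theta_n(\xi)$ | $M_n(\xi)$ |
|---|---|---|---|
| 29 | 9.10 | $6.274<2\pi$ | $2.038$ |
| 30 | 9.12 | $6.292>2\pi$ | $1.997$ |

The difference $\theta_{n+1}(\xi)-\theta_n(\xi)$ is the argument of $(2n+i\xi)(2n+1+i\xi)(n-i\xi)$, so it has the sign of $\xi^2-n$. Also, $M_{n+1}(\xi)\le M_n(\xi)$ when $\xi^2\le8n^2$, because then $(1+\xi^2/4n^2)^2\le1+\xi^2/n^2$. Finally, $\theta_n(9.12)\to9.12\log2>2\pi$. Hence the inequalities $\theta<2\pi$, $M>2$ of the first row hold for $4\le n\le29$, and the inequalities $\theta>2\pi$, $M<2$ of the second row hold for all $n\ge30$.

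Since $\theta<2\pi$ when $n\le4$, the first claim of (i) follows. A root with $\Re\lambda\ge0$ and $\xi=\Im\lambda>0$ would satisfy $\theta(\xi)\ge2\pi$ and $M(\xi)\le2$. This proves (i).

For $n\ge30$, follow the curve $\sum_j\arg(\lambda+a_j)=2\pi$ as $\Re\lambda$ goes from $0$ to $\infty$. Along it, $P$ is positive, starts below $2$ and tends to infinity. The root of index $1$ therefore has positive real part, and (ii) follows. □

**2. Large nodes and the limit cycle.** The derivative of a positive solution of (5), and the difference of two positive solutions, satisfy a linear system

$$w_j'=b_j(t)w_{j+1}-a_jw_j\qquad(j\in\mathbb Z/n\mathbb Z),\qquad b_j>0. \tag{7}$$

We use the following results of Mallet-Paret and Smith (1990), for $n\ge3$.

**(A)** Along a solution of (7), $S(w(t))$ is nonincreasing. A nonzero periodic solution never has two neighboring coordinates equal to zero.

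**(B)** If the $b_j$ are periodic, the Floquet multipliers satisfy $|\alpha_1|>|\alpha_2|\ge|\alpha_3|>|\alpha_4|\ge\cdots$. Nonzero real vectors in the invariant subspaces belonging to $\alpha_1$, to $\{\alpha_2,\alpha_3\}$, and to the remaining multipliers have $S=0$, $S=2$ and $S\ge4$, respectively.

**(C)** For an orbit of (5) that stays in a compact subset of the open orthant, an $\omega$-limit set containing no equilibrium is a single nonconstant periodic orbit.

THEOREM 1. *For every $m\ge29$, the set $\Omega$ is a nonconstant periodic orbit.*

PROOF. Let $w=x-\mathbf 1$. By (6), $\log x_j(t_0)$ is strictly concave in $j$. Thus $w(t_0)\neq0$ and $S(w(t_0))\le2$. By (A), $S(w(t))\le2$ for all $t\ge t_0$.

Suppose that $\mathbf 1\in\Omega$. Choose $t_i\to\infty$ with

$$|w(t_i)|=\min_{t_0\le t\le t_i}|w(t)|\longrightarrow0.$$

Along a subsequence, $w(t_i+\cdot)/|w(t_i)|$ converges locally uniformly on $\mathbb R$ to a solution $\tilde w$ of the system linearized at $\mathbf 1$. It satisfies $S(\tilde w(t))\le2$ for all $t$, and $|\tilde w(t)|\ge1$ for $t\le0$.

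Expand $\tilde w$ in eigenvectors. As $t\to-\infty$, the root or conjugate pair of least real part among those present dominates. This real part is nonpositive, since $\tilde w$ does not tend to $0$. Lemma 3(ii) gives $S(\tilde w(t))\ge4$ at suitable times, a contradiction. Hence $\mathbf 1\notin\Omega$, and (C) applies. □

**3. Small nodes and the absence of cycles.** For $m\le28$, Lemma 3 gives only local information, and we must exclude cycles of any amplitude. We first bound the period of a cycle and then examine its Fourier coefficients.

Let $m\ge2$, and let $p$ be a nonconstant positive periodic solution of (5), with least period $T$. Set $v=p_0$ and $\omega=2\pi/T$. Then $P(d/dt)v=v^2$. By the Beta integral, $1/P$ is the Laplace transform of

$$K(t)=\frac{e^{-nt}(1-e^{-t})^m}{B(n,n)}=\text{const}\cdot e^{-\gamma t}\sinh^m(t/2)\quad(t>0),\qquad\gamma=\frac{3m+2}2.$$

Thus $v=K*v^2$. The kernel $K$ is the convolution of the exponential densities with rates $a_j$, and $\gamma$ is the average of these rates. We write $K_T(t)=\sum_{k\in\mathbb Z}K(t+kT)$.

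3.1. *Level arcs.* Call a function on $\mathbb R/T\mathbb Z$ a *bump* if it increases strictly on one arc and decreases strictly on the complementary arc. Jumps are allowed, and the rising arc may reduce to a jump.

The function $v$ is a bump. Indeed, (A), applied to $p'$ and to $p(\cdot+\tau)-p$, shows that $(v,v')$ is a regular simple closed curve. Its tangent $(v',v'')$ makes one turn, by Hopf's theorem. This tangent always crosses the line $v'=0$ in the same rotational direction, so $v'$ has exactly two zeros per period.

Convolution with $ae^{-at}\mathbf 1_{t>0}$ turns a bump $g$ into a continuous bump $y$. To see this, note that $d(e^{at}y')=ae^{at}dg$. So $y'$ vanishes on no interval, and it can pass from negative to positive values only once, on the rising arc. The indicator of a proper arc is also turned into a continuous bump, since $y'=a(g-y)$ and $0<y<1$. Convolution with $K$ therefore has both properties, and $K_T$ is a continuous bump.

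For a continuous bump $f$, let $c_f(r)$ be the center of the upper level arc of length $2r$, for $0\le r\le T/2$, with the end values defined by limits. Both ends of this arc move strictly monotonically with $r$. Hence the set $C(f)$ of all centers is a closed arc of length less than $T/2$. For fixed $r\in(0,T/2)$, the center depends continuously on $f$ in the uniform norm.

The next lemma is in the spirit of the method of moving planes.

LEMMA 4. *For every continuous bump $f$, one has $C(K*f)\subset C(f)+C(K_T)$.*

PROOF. Fix $r\in(0,T/2)$ and let $\lambda=c_{K*f}(r)$. Define

$$D(y)=y(\lambda+r)-y(\lambda-r),\qquad E(y)=y(\lambda)-y(\lambda+T/2).$$

Let $y$ be a continuous bump with $D(y)=0$. Either $[\lambda-r,\lambda+r]$ is an upper level arc and $E(y)>0$, or it is a lower level arc and $E(y)<0$.

Up to a constant, $f$ is a positive mixture of the indicators of its upper level arcs $A_s$, of length $2s$. By the intermediate value theorem, $D(K*\mathbf 1_{A_s})=0$ for some $s\in(0,T/2)$. If $E(K*\mathbf 1_{A_s})<0$, then $D$ and $E$ both vanish at $K*(f+\beta\mathbf 1_{A_s})$ for some $\beta>0$. This is impossible, since that function is a continuous bump. Therefore

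$$\lambda=c_f(s)+c(s),\qquad\text{where } c(s):=c_{y_s}(r),\quad y_s:=K*\mathbf 1_{[-s,s]}.$$

It remains to show that $c=c(s)$ lies in $C(K_T)$, for every $s$. We have

$$0=y_s(c+r)-y_s(c-r)=\int_{r-s}^{r+s}\big(K_T(c+t)-K_T(c-t)\big)\,dt.$$

The integrand is odd and $T$-periodic, so the range of integration reduces to a nondegenerate subinterval of $[0,T/2]$. The integrand thus vanishes somewhere in $(0,T/2)$. Consequently $c$ belongs to $C(K_T)$ or to $C(K_T)+T/2$.

These two closed arcs are disjoint. The function $c(s)$ is continuous and tends to $c_{K_T}(r)$ as $s\to0$, so it stays in the first. □

3.2. *The period.* Put $\kappa=\gamma T/m$, so that $T<2\kappa/3$.

LEMMA 5. *One has $\kappa<1.45$ for all $m\ge2$, and $\kappa<1.27$ for $m\ge11$.*

PROOF. The functions $v$ and $v^2$ have the same set $I$ of centers. By Lemma 4, $I\subset I+C(K_T)$. The latter is an arc of length less than $T$, and comparison of endpoints gives $0\in C(K_T)$.

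So there is an $r$ such that $K_T(s)\ge K_T(s')$ whenever $|s|\le r\le|s'|\le T/2$. In particular,

$$K_T(0)\ge K_T(T/2), \tag{8}$$

and, according as $r\le T/3$ or $r\ge T/3$,

$$K_T(0)\ge K_T(2T/3)\quad\text{or}\quad K_T(T/3)\ge K_T(T/2). \tag{9}$$

The derivative of $\log(\sinh w/w)$ lies in $[0,w/3]$. Hence, for $0<a<b$,

$$0\le\frac1m\log\frac{K(bT)}{K(aT)}-\log\frac ba+(b-a)\kappa\le\frac{(b^2-a^2)\kappa^2}{54}. \tag{10}$$

The ratio $K(bT)/K(aT)$ decreases with $T$, because $tK'(t)/K(t)$ decreases. Moreover $K$ is log-concave, so $K(aT)>K(bT)$ implies $K(aT+kT)>K(bT+kT)$ for all $k\ge0$.

Take $(a,b)=(1/2,1)$ and $\kappa=1.45$ in (10). This gives $K(T/2)>K(T)$, which persists for larger $\kappa$. Summing over translates contradicts (8). Hence $\kappa<1.45$.

Now suppose $m\ge11$ and $1.27\le\kappa<1.45$. The choice $(a,b)=(2/3,1)$, evaluated at $\kappa=1.27$, gives $K_T(2T/3)>K_T(0)$ in the same way. From (10) we also obtain

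$$\frac{K(4T/3)}{K(T/2)}\le e^{-0.031m}<0.72,\qquad\frac{K(T/3)}{K(T/2)}\le e^{-0.16m}<0.18.$$

Therefore

$$K_T(T/2)-K_T(T/3)\ge K(T/2)-K(4T/3)-K(T/3)>0.$$

Both alternatives in (9) fail, a contradiction. □

3.3. *An inequality on the circle.* Angle brackets denote averages over a period. For a positive continuous periodic function $g$ with $\langle g\rangle=1$, set $F_\ell=|\langle ge^{-i\ell\omega t}\rangle|^2<1$ for $\ell\geq1$. The sharp Hardy–Littlewood–Sobolev inequality of Lieb (1983), in the spectral form of Beckner (1993), gives on the circle

$$\langle g^{3/2}\rangle^{4/3}\ge1+2\sum_{\ell\ge1}\frac{(1/3)_\ell}{(2/3)_\ell}F_\ell. \tag{11}$$

LEMMA 6. *If $F_1>0$, then*
$$\frac{\langle g^{3/2}\rangle}{\langle g^{1/2}\rangle}>1+\sum_{\ell\ge1}\frac{F_\ell}\ell.$$

PROOF. Since $(3j+1)^3(j+1)\ge(3j+2)^3j$, the coefficient of $F_\ell$ in (11) is at least $\ell^{-1/3}$. Put $A=1+F_1$ and $Z=\sum_{\ell\ge2}F_\ell/\ell$. Adding the terms of $Z$ one at a time yields

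$$(1+Z)^{4/3}-1\le\sum_{\ell\ge2}\frac43\Big(1+\frac12+\cdots+\frac1\ell\Big)^{1/3}\frac{F_\ell}\ell\le\sum_{\ell\ge2}\ell^{-1/3}F_\ell.$$

By convexity and $A\ge1$, the left side is at least $A((1+Z/A)^{4/3}-1)$. Together with (11), this gives $A+Z\le A^{1/4}\langle g^{3/2}\rangle$.

Translate $g$ so that $\langle g\cos\omega t\rangle=\sqrt{F_1}$, and let $w=1-\sqrt{F_1}\cos\omega t$. By the Cauchy–Schwarz inequality,

$$\langle g^{1/2}\rangle^2\le\langle gw\rangle\langle1/w\rangle=(1-F_1)^{1/2}.$$

Thus $(A+Z)\langle g^{1/2}\rangle\le(1-F_1^2)^{1/4}\langle g^{3/2}\rangle$. □

THEOREM 2. *For $1\le m\le28$, one has $\Omega=\{\mathbf 1\}$.*

PROOF. For $m=1$, this follows from the first integral $3H'^2=2H^3+1$. Let $m\ge2$, and suppose that a cycle exists.

Set $g=v^2/\langle v^2\rangle$. Since $\langle v\rangle=\langle v^2\rangle$, we have $K*g=g^{1/2}/\langle g^{1/2}\rangle$. Also $F_1>0$, because $g'$ has mean zero and has the sign of a trigonometric polynomial of degree one.

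Apply Parseval's identity to $\langle g\,(K*g)\rangle$ and to $\langle g\,(K*g)'\rangle=0$, and combine the two as in the stability criterion of Popov (1961). For any real $b$,

$$\frac{\langle g^{3/2}\rangle}{\langle g^{1/2}\rangle}=1+2\sum_{\ell\ge1}\frac{\cos\theta(\ell\omega)+b\ell\sin\theta(\ell\omega)}{M(\ell\omega)}F_\ell.$$

This contradicts Lemma 6 if we can find $b$ such that

$$2\ell\big(\cos\theta(\ell\omega)+b\ell\sin\theta(\ell\omega)\big)\le M(\ell\omega)\qquad\text{for all }\ell\ge1. \tag{12}$$

Jensen's inequality gives $M(\xi)\ge(1+\xi^2/\gamma^2)^{n/2}$, and $\omega/\gamma=2\pi/(\kappa m)$. If $m\le10$, Lemma 5 yields

$$M(\ell\omega)\ge(1+18.7\,\ell^2/m^2)^{n/2}\ge1+\ell^2\ge2\ell,$$

so $b=0$ works.

If $11\le m\le28$, Lemma 5 and Bernoulli's inequality yield

$$M(\ell\omega)\ge(1+24.4\,\ell^2/m^2)^{n/2}\ge(1+0.075\,\ell^2)^6.$$

For $\ell\ge2$ and $0\le b\le0.32$, the last expression exceeds $2\ell\sqrt{1+b^2\ell^2}$. Indeed, at $\ell=2$ the comparison is $4.82>4.75$, and from there on its logarithmic derivative with respect to $\log\ell$ exceeds $2$. Only $\ell=1$ remains. If $M(\omega)\ge2$, take $b=0$.

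Otherwise, define $\omega_*>\omega$ by $M(\omega_*)=2$. Lemma 3(i) gives $\theta(\omega_*)<2\pi$. For $\omega\le\xi\le\omega_*$ and $s_j=\xi/a_j$,

$$\frac{\xi M'(\xi)}{M(\xi)}=\sum_j\frac{s_j^2}{1+s_j^2}\le2\log2<1.39,$$

$$\xi\theta'(\xi)=\sum_j\frac{s_j}{1+s_j^2}\ge\sum_js_j-1.39\,s_0\ge\frac\xi\gamma(n-2.09)\ge4.45.$$

Thus $(\log M)'\le b\,\theta'$ on this interval, with $b=0.32$. By concavity, $\theta(\omega)\ge\omega\theta'(\omega)>\pi$, so $\psi:=2\pi-\theta(\omega)$ lies in $(0,\pi)$. Since $e^{b\psi}(\cos\psi-b\sin\psi)$ decreases on $[0,\pi]$, we conclude that

$$M(\omega)\ge2e^{-b\psi}\ge2(\cos\psi-b\sin\psi).$$

This is (12) for $\ell=1$.

There is therefore no cycle, and $\mathbf 1\in\Omega$ by (C). By Lemma 3(i), $\mathbf 1$ is hyperbolic with a one-dimensional unstable manifold. That manifold consists of the power solutions $x_j=(1+ce^t)^{-a_j}$, which leave every compact subset of the open orthant when $c\ne0$.

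The Butler–McGehee lemma states that a compact $\omega$-limit set which properly contains a hyperbolic equilibrium also contains another point of its unstable manifold [Freedman and Waltman (1984)]. Since $\Omega$ is invariant, $\Omega=\{\mathbf 1\}$. □

**4. Asymptotic enumeration.** Let $p$ parameterize $\Omega$, so that $p\equiv\mathbf 1$ when $m\le28$. The local model of $H$ at its singularity is

$$Y(\zeta)=C_0\,\zeta^{-n}p_0(-\log\zeta),\qquad\zeta>0,$$

and $Y(-z)$ solves $y^{(n)}=y^2$.

4.1. *Analytic continuation.* Singularity analysis requires a sector of opening larger than $\pi$. For a cycle, this means that we must rule out singularities of $Y$ on the imaginary axis, where they would accumulate at $0$.

LEMMA 7. *The function $Y$ is completely monotone. For some $\eta>0$, the solution $p$ is analytic in a neighborhood of the strip $|\Im t|\le\pi/2+\eta$.*

PROOF. The constant case is clear. Otherwise, choose $t_i\to\infty$ with $x(t_i)\to p(0)$. The functions

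$$e^{-nt_i}H(\rho-e^{-t_i}\zeta)=C_0\zeta^{-n}x_0(t_i-\log\zeta)$$

converge to $Y$ on $(0,\infty)$, with all derivatives. Their derivatives alternate in sign, so $Y$ is completely monotone. By Bernstein's theorem, $Y(\zeta)=\int e^{-s\zeta}\,d\nu(s)$ for a positive measure $\nu$. This extends $Y$ to $\Re\zeta>0$.

The identity $Y(e^{-T}\zeta)=e^{nT}Y(\zeta)$ shows that the support of $\nu$ contains positive points accumulating at $0$. For $\tau\ne0$, the function $s\mapsto e^{-is\tau}$ is not constant on these points. Hence

$$|Y^{(j)}(1+i\tau)|<|Y^{(j)}(1)|\qquad\text{for all }j.$$

The Taylor series of $Y$ at $1$ has radius $1$. By Lemma 1, the series at $1+i\tau$ has radius greater than $1$, so $Y$ continues across $i\tau$. Compactness of the range $1\le|\tau|\le e^T$ and the scaling identity give a sector of opening larger than $\pi$. □

4.2. *Coefficients.* We can now state the main result.

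THEOREM 3. *For every $m\ge1$, formula (3) holds with a positive, real-analytic, periodic function $\Phi$ and a $C^1$ function $\delta$ such that $\delta'(t)\to0$. Moreover,*

$$\Phi(t)=\frac{(2m+1)!}{(m!)^2}\int_0^1w^m(1-w)^m\,\Phi(t+\log w)\,\Phi(t+\log(1-w))\,dw. \tag{13}$$

*If $m\le28$, then $\Phi\equiv1$. If $m\ge29$, then $\min\Phi<1<\max\Phi$, and the least period of $\Phi$ is less than $0.85$.*

PROOF. For $m\le28$, set $\tau(t)=t$. For $m\ge29$ and large $t$, let $p(\tau(t))$ be the point of $\Omega$ nearest to $x(t)$, with $\tau$ continuous. The nearest-point map is smooth near $\Omega$, so $\tau'(t)\to1$.

By Lemma 7 and continuous dependence in complex time, $x$ extends to a bounded analytic function on a half-strip $\Re t\ge t_1$, $|\Im t|\le\pi/2+\eta$. Furthermore,

$$x(t+w)-p(\tau(t)+w)\longrightarrow0\qquad(t\to+\infty), \tag{14}$$

uniformly for $w$ in compact subsets of the closed strip.

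Thus $H$ is analytic and $O(|\rho-z|^{-n})$ near $\rho$ in the sector $|\arg(\rho-z)|\le\pi/2+\eta$. It has no other singularity on $|z|=\rho$. We may therefore use the contour of Flajolet and Odlyzko (1990) in Cauchy's formula. Its outer arc has radius larger than $\rho$ and is negligible.

On the rest of the contour, put $z=\rho(1-\zeta/N)$ and $t_N=\log(N/\rho)$. The contribution to $h_N/N!$ is

$$C_0N^m\rho^{-N-n}\,\frac1{2\pi i}\int\zeta^{-n}x_0(t_N-\log\zeta)\Big(1-\frac\zeta N\Big)^{-N-1}d\zeta.$$

The paths of integration exhaust the Hankel contour $\mathcal H$ formed by the rays $\arg\zeta=\pm(\pi/2+\eta)$, $|\zeta|\ge1$, and the unit arc through $1$ that joins them. The integrand is uniformly $O(|\zeta|^{-n})$, with $n\ge2$. By (14) and dominated convergence, (3) holds with $\delta(t)=\tau(t-\log\rho)-t$ and

$$\Phi(t)=\frac{m!}{2\pi i}\int_{\mathcal H}\zeta^{-n}p_0(t-\log\zeta)\,e^\zeta\,d\zeta.$$

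For $m\le28$, Hankel's formula gives $\Phi\equiv1$. For $m\ge29$, write $p_0(t)=\sum v_\ell e^{i\ell\omega t}$. The same formula gives

$$\Phi(t)=\sum_{\ell\in\mathbb Z}\frac{m!\,v_\ell}{\Gamma(n+i\ell\omega)}\,e^{i\ell\omega t}.$$

The coefficients decay exponentially, by Lemma 7 and Stirling's formula, and they vanish only when $v_\ell$ does. Hence $\Phi$ is analytic and nonconstant, with least period $T$. Lemma 5 gives $T<0.85$.

Termwise integration shows that $Y$ is the Laplace transform of $f(s)=(C_0/m!)\,s^m\Phi(\log s)$. The differential equation becomes $s^nf=f*f$, which is (13).

By (3), $\Phi\ge0$. Its zeros are isolated, so (13) makes it strictly positive. Since $\Phi$ is nonconstant and analytic, (13) also gives $\max\Phi<(\max\Phi)^2$ and $\min\Phi>(\min\Phi)^2$. □

COROLLARY 1 (The Burghart–Wagner conjecture). *Estimate (2) holds if and only if $m\le28$. For $m\ge29$, the ratio of its two sides has the whole interval $[\min\Phi,\max\Phi]$ as its set of limit points, and no change of the constant or of $\rho$ restores it.*

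PROOF. The argument of $\Phi$ in (3) tends to infinity with increments tending to zero. □

**5. The number of leaves in a random history.** Let $L_N$ be the final number of leaves in a history chosen uniformly among the $h_N$ possibilities. A Gaussian law usually follows from the analytic displacement of the singularity $\rho(u)$. Here the limit cycle might be degenerate, so we establish a second-order expansion directly.

LEMMA 8. *For $m\ge29$, the cycle $p$ has the simple multiplier $e^T$, and all its other multipliers have modulus at most $1$.*

PROOF. Translation of $Y$ gives the positive solution $e^ta_jp_{j+1}=e^t(p_j'+a_jp_j)$ of the variational equation. Thus $\alpha_1=e^T$ in (B). By (6), $x_j'(t_0)$ has the sign of $\rho-a_j$. Hence $S(x')\le2$, and $S(p')\le2$ in the limit. The multiplier $1$ of $p'$ is therefore $\alpha_2$ or $\alpha_3$.

Suppose that $|\alpha_2|>1$. Then the cycle is hyperbolic, and $x$ lies on its stable manifold. For some $\tau$, the difference $w=x-p(\cdot+\tau)$ tends to zero tangentially to the subspace of $\alpha_4,\alpha_5,\dots$. Either $w\equiv0$, or $S(w(t))\ge4$ for large $t$.

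However, $w_j(t_0)$ has the sign of $1-|Y_\tau^{(j)}(\rho)|$, where $Y_\tau(\zeta)=e^{-n\tau}Y(e^{-\tau}\zeta)$. The numbers $|Y_\tau^{(j)}(\rho)|$ are moments of a positive measure with infinite support, so they are strictly log-convex in $j$. Thus $w(t_0)\ne0$ and $S(w(t_0))\le2$, contradicting (A). □

THEOREM 4 (Gaussian law). *For every $m\ge1$, there are constants $\mu$ and $\sigma>0$ such that $(L_N-\mu N)/(\sigma\sqrt N)$ converges to a standard Gaussian variable, in law and with all moments.*

PROOF. *Elimination of the singularity.* Put $u=e^\beta$ and

$$R=(H/C_0)^{-1/n},\qquad q_j=R^{a_j}H^{(j)}/C_j=x_j/x_0^{a_j/n},\qquad ds=dz/R.$$

These variables do not involve $\rho$. With $q_n=1$, they satisfy

$$\frac{dq_j}{ds}=a_j(q_{j+1}-q_1q_j)\quad(1\le j\le m),\qquad\frac{dR}{ds}=-q_1R,\qquad\rho-z=\int_s^\infty R.$$

By Lemma 2, $q_1\ge c_0>0$. Thus $R(s,\beta)=O(e^{-c_0s})$, uniformly for small real $\beta$.

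The map $x\mapsto q$ is a submersion whose differential has kernel spanned by $(a_jx_j)_j$. At $\mathbf 1$, this is the eigenvector for $\lambda=1$. Along a cycle, it spans together with $p'$ the plane of the two explicit solutions in Lemma 8. Passing to $q$ therefore removes the eigenvalue $1$, or the multiplier $e^T$.

By Lemmas 3 and 8, the linearized $q$-flow grows subexponentially on the limit set. By continuity, its propagator along the orbit $\beta=0$ is $O(e^{\varepsilon(s-s')})$ for $s\ge s'$ and every $\varepsilon>0$. Gronwall's inequality now gives, for every $\varepsilon>0$, a constant $c>0$ such that

$$|q(s,\beta)-q(s,0)|+|\log R(s,\beta)-\log R(s,0)|=O(|\beta|e^{\varepsilon s}) \tag{15}$$

for complex $\beta$ with $|\beta|\le ce^{-\varepsilon s}$.

*Displacement of the singularity.* On the disc of half that radius, Cauchy's estimates show that $R(s,\beta)$ differs from its Taylor polynomial of degree two in $\beta$ by $O(|\beta|^3e^{(3\varepsilon-c_0)s})$. For small real $\beta$ outside this disc, $R$ and each Taylor term satisfy the same bound separately. Integrating over $s$, with $3\varepsilon<c_0$, gives real constants $\mu$ and $V$ such that

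$$\log\frac{\rho(1)}{\rho(e^\beta)}=\mu\beta+\frac V2\beta^2+O(|\beta|^3)\qquad(\beta\text{ real}). \tag{16}$$

*Coefficients.* Fix a real $w$ and take $\beta=w/\sqrt N$. Choose $A>3/c_0$, and then $\varepsilon<1/(2A)$. The quantity in (15) is $o(1)$ for $s\le A\log N$, and the integral of $R$ beyond this range is $O(N^{-3})$. So $\log(\rho-z)$ and $x_j=q_j((\rho-z)/R)^{a_j}$ change by $o(1)$ as long as $\rho-z\ge N^{-2}$.

The contour in Theorem 3 uses only values with $\Re t\le\log N+O(1)$. Its outer part is controlled by continuous dependence on $u$. The proof of that theorem thus applies to $H(z,e^\beta)$, with the same value of $\Phi$ up to $o(1)$. Since $\min\Phi>0$,

$$\mathbb E\,e^{\beta L_N}=\Big(\frac{\rho(1)}{\rho(e^\beta)}\Big)^N(1+o(1)).$$

By (16), the moment generating function of $(L_N-\mu N)/\sqrt N$ tends to $e^{Vw^2/2}$. This gives convergence in law and of moments. It remains to show that $V>0$.

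*Variability.* Call a ball of color $0$ *small* if exactly $2n$ steps of the history act on it or its descendants. Let $U_N$ count the small balls. Their subhistories are disjoint. Given the times of these steps and the rest of the history, the subhistories are independent and uniform over $2^n$ possibilities. Two of these end with three leaves, and the others with two. Hence $\operatorname{Var}L_N\ge c\,\mathbb EU_N$ for some $c>0$.

Decomposition at the first split shows that $W(z)=\sum h_N\,\mathbb E(U_N)\,z^N/N!$ satisfies

$$W^{(n)}=2HW+2^nz^n/n!.$$

The function $H'$ solves the homogeneous equation. Comparing derivatives at $z=\rho/2$ gives $W\ge c'H'$ on $[\rho/2,\rho)$, with $c'>0$. If $V=0$, then $\mathbb EU_N=o(N)$, so that $W=o(H')$ as $z\to\rho$. This is a contradiction, and we take $\sigma=\sqrt V$. □

**6. Discussion.** We close with three remarks.

1. The failure of (2) is hard to detect numerically. For $m=29$, the root of index $1$ is approximately $0.005+9.11\,i$, so a small oscillation is amplified only like $N^{0.005}$.

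2. We have not shown that the phase $\delta(t)$ converges. It does whenever the limit cycle is hyperbolic, and then it can be absorbed into $\Phi$. By (B) and Lemma 8, this depends on a single real multiplier. None of our results requires hyperbolicity of the cycle.

3. The conjecture concerns odd orders. For B-trees of order $2m$, the same operator calculus leads to $H^{(m+1)}=HH'$, that is, $2H^{(m)}=H^2+1$. The constant term interferes with the count of sign changes in Theorem 1, and we do not treat this case.

## REFERENCES

Astashova, I. V. (2005). Application of dynamical systems to the investigation of the asymptotic properties of solutions of higher-order nonlinear differential equations. *J. Math. Sci.* **126** 1361–1391.

Astashova, I. V. (2019). Atypicality of power-law solutions to Emden–Fowler type higher order equations. *Algebra i Analiz* **31**(2) 152–173.

Astashova, I. V. and Vasilev, M. Yu. (2018). On nonpower-law behavior of blow-up solutions to Emden–Fowler type higher-order differential equations. In *QUALITDE 2018*, Tbilisi.

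Beckner, W. (1993). Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality. *Ann. of Math.* **138** 213–242.

Bodini, O., Dien, M., Fontaine, X., Genitrini, A. and Hwang, H.-K. (2016). Increasing diamonds. In *LATIN 2016*. Springer.

Burghart, F. and Wagner, S. (2024). A bijection for the evolution of B-trees. arXiv:2406.06359.

Chauvin, B., Gardy, D., Pouyanne, N. and Ton-That, D.-H. (2016). B-urns. *ALEA* **13**. arXiv:1408.2069.

Flajolet, P., Dumas, P. and Puyhaubert, V. (2006). Some exactly solvable models of urn process theory. *DMTCS Proc.* **AG** 59–118.

Flajolet, P., Gabarró, J. and Pekari, H. (2005). Analytic urns. *Ann. Probab.* **33** 1200–1233.

Flajolet, P. and Odlyzko, A. (1990). Singularity analysis of generating functions. *SIAM J. Discrete Math.* **3** 216–240.

Freedman, H. I. and Waltman, P. (1984). Persistence in models of three interacting predator-prey populations. *Math. Biosci.* **68** 213–231.

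Kiguradze, I. T. and Chanturia, T. A. (1993). *Asymptotic Properties of Solutions of Nonautonomous Ordinary Differential Equations.* Kluwer.

Kozlov, V. A. (1999). On Kneser solutions of higher order nonlinear ordinary differential equations. *Ark. Mat.* **37** 305–322.

Lieb, E. H. (1983). Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities. *Ann. of Math.* **118** 349–374.

Mallet-Paret, J. and Smith, H. L. (1990). The Poincaré–Bendixson theorem for monotone cyclic feedback systems. *J. Dynam. Differential Equations* **2** 367–421.

Popov, V. M. (1961). Absolute stability of nonlinear systems of automatic control. *Automat. Remote Control* **22** 857–875.

Yao, A. C.-C. (1978). On random 2–3 trees. *Acta Inform.* **9** 159–170.
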